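\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\dist}{dist}
\newcommand{\HH}{\mathbb H}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\sm}{\setminus}
\newcommand{\wt}{\widetilde}
\newcommand{\om}{\omega}

\begin{document}

\title{Compact hyperbolic Coxeter $d$-polytopes with $d+5$ facets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that compact hyperbolic Coxeter $d$-polytopes with $d+5$ facets exist if and only if $2\le d\le6$. The best previous bound, due to Burcroff, was $d\le9$. Consequently two polytopes of Bugaenko are the only compact Coxeter polytopes of dimension $d\ge7$ with at most $d+5$ facets. The proof applies the classification for at most $d+4$ facets, recently finished by Mcleod, to faces. It needs no further computer search.
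\end{abstract}

\maketitle

\section{Introduction}

A polytope in $\HH^d$ is a \emph{Coxeter polytope} if each of its dihedral angles is an integer submultiple of $\pi$. All polytopes in this paper are compact, and $d+k$ denotes the number of facets.

The Coxeter polytopes with $k\le4$ are known. The cases $k\le3$ are due to Lann\'er \cite{L}, Kaplinskaja \cite{K}, Esselmann \cite{E94,E96} and Tumarkin \cite{T}. For $k=4$, Felikson and Tumarkin \cite{FT} treated $d\ge7$, and Burcroff \cite{Bur} and Ma and Zheng \cite{MZ} treated $d=4,5$. Mcleod \cite{M} settled the last dimension by showing that there is a single $6$-polytope $P_{6,10}$ with ten facets. Above dimension $6$ these lists contain only Bugaenko's polytopes $P_{7,11}\subset\HH^7$ and $P_{8,11}\subset\HH^8$, each with eleven facets \cite{B84,B92}.

For $k=5$, Burcroff \cite[\S10]{Bur} proved $d\le9$, which left dimensions $7$, $8$ and $9$ undecided. The bounds valid for all $k$, Vinberg's $d\le29$ \cite{V84} and the recent $d\le17$ (see \cite{Kol}), do not reach this range. We determine the exact answer.

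\begin{theorem}\label{main}
A compact hyperbolic Coxeter $d$-polytope with $d+5$ facets exists if and only if $2\le d\le6$.
\end{theorem}

\begin{corollary}\label{cor}
The only compact hyperbolic Coxeter polytopes of dimension $d\ge7$ with at most $d+5$ facets are $P_{7,11}$ and $P_{8,11}$. Here $d+5$ cannot be replaced by $d+6$: in $\HH^7$ the two smallest possible numbers of facets are $11$ and $13$.
\end{corollary}

From \cite{FT} we take the strategy of passing to faces that are Coxeter polytopes and counting bad neighbours. Our quantities $\delta$ are Vinberg's local determinants \cite{V84} in another form. Unlike \cite{Bur,MZ,M}, we do not enumerate combinatorial types. We view each neighbour of a subdiagram $H_4$ or $F_4$ as a point of the corresponding face, and ask which of the edges leaving that face it can terminate (\S\ref{s:restr}). There are at most four neighbours, and they turn out to be too few. Dimensions $7$ and $8$ are excluded in \S\S\ref{s:none}--\ref{s:H}, and the theorem is deduced in \S\ref{s:end}. The external inputs are listed in \S\ref{s:ass}.

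\section{Preliminaries}

\subsection{Diagrams}
We use the standard theory of \cite{V85}. Let $\Sigma$ be the diagram of a Coxeter polytope $P\subset\HH^d$. We identify a facet with its node and with its outward unit normal, and put $\om(x,y)=-2\ip{x,y}$. The \emph{label} of $xy$ is $m$ if $\om=2\cos(\pi/m)$, and $\infty$ if $\om>2$. An edge is \emph{simple}, \emph{multiple} or \emph{dashed} according as its label is $3$, finite and at least $4$, or $\infty$. A path with labels $m_1,m_2,\dots$ is written $[m_1,m_2,\dots]$. We write $X+Y$ for the subdiagram spanned by $X$ and $Y$, and $\tau=(1+\sqrt5)/2$.

The polytope $P$ is simple. Its faces $P(S)$ correspond to the elliptic subdiagrams $S$, and we call $S$ a \emph{vertex} if $|S|=d$. There are no parabolic subdiagrams, so the minimal non-elliptic subdiagrams are Lann\'er diagrams. These have order at most $5$. Those of order at least $3$ contain a multiple edge, and if they are trees they contain a label $\ge5$. Appendix~\ref{app} names the diagrams $L_1,\dots,L_6$ of order $4$ and their nodes $a,b,c,r$, and contains the numerical data used below.

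For $X\subset\Sigma$, let $N(X)$ be the set of nodes outside $X$ joined to $X$, and let $X^\perp$ be the set of the other nodes outside $X$. If $X$ is not elliptic then $X^\perp$ is elliptic. If moreover $X$ is linearly independent, then $|X^\perp|\le d+1-|X|$, so
\begin{equation}\label{nbrs}
|N(X)|\ge k-1 .
\end{equation}

\subsection{Projections}
Let $x_X$ be the orthogonal projection of a node $x\notin X$ to the span of $X$. Let $\om$ be the vector $(\om(x,t))_{t\in X}$ and $G_X$ the Gram matrix. For elliptic $S$, and for linearly independent non-elliptic $L$, put
\[
\delta_S(x)=|x_S|^2-1=\om^TA\om-1,\qquad \delta_L(x)=-\ip{x_L,x_L}=\om^TQ\om,
\]
where $A=\frac14G_S^{-1}$ and $Q=-\frac14G_L^{-1}$. The entries of $A$ are non-negative and increase with the labels. For Lann\'er $L$ the entries of $Q$ are positive, and $\delta_{L\sm t}(t)=1/(4Q_{tt})$. If $S$ and $L$ are orthogonal, then $\ip{x,x}=1$ gives
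\begin{equation}\label{delta}
\delta_S(x)\le\delta_L(x),\quad\text{with equality if }|S|+|L|=d+1 .
\end{equation}

\subsection{Faces}
A neighbour $x$ of an elliptic diagram $S$ is \emph{good} if $S+x$ is elliptic and \emph{bad} otherwise. Let $\beta(S)$ be the number of bad neighbours. The face $P(S)$ has $\dim P(S)+k-\beta(S)$ facets.

\begin{proposition}[Borcherds \cite{Bo}, Allcock {\cite[Thm.~2.2]{Al}}]\label{faces}
If $S$ is a multiple edge, $B_3$, $H_3$, $F_4$ or $H_4$, then $P(S)$ is a Coxeter polytope. In its diagram $S^\perp$ is unchanged, and a good neighbour $g$ has only labels $2,4,10,\infty$, and only $2,\infty$ if $S=H_3$. The node $g$ is orthogonal there to $y\in S^\perp$ exactly when it is so in $\Sigma$. If $S$ is the multiple edge of an $H_4$ or $F_4$, the other two nodes of that subdiagram acquire label $10$ or $4$ respectively.
\end{proposition}

In particular, any $H_4$, $F_4$ or $L_5$ in the diagram of $P(S)$ lies in $S^\perp$.

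\begin{proposition}[\cite{L,K,E94,E96,T,FT,M}]\label{known}\leavevmode
\begin{enumerate}
\item[(a)] A Coxeter $4$-polytope with $k\le2$ and no subdiagram $H_4$ or $F_4$ is a prism over $L_5$. Each base is orthogonal to $L_5$ or joined to it by one simple edge, and at least one base is joined to it.
\item[(b)] The Coxeter $5$-polytopes with $k\le3$ are the following. First, prisms over $[5,3,3,3]$ or the Lann\'er $5$-cycle. Second, twice truncated simplices with diagram $[5,3,3,3,5]$, $H_4+z+z'$ or $H_4+z+y$, where $z,z'$ are joined simply to the last node of $H_4=[5,3,3]$ and $y$ to the third. Third, a cycle with labels $4,5,3,4,3,5,4,\infty$. A base or truncating facet is orthogonal to its Lann\'er diagram, or is joined to the last node of $[5,3,3,3]$ with label $3$ or $4$, or is joined simply to the $5$-cycle.
\item[(c)] The Coxeter polytopes with $d\ge6$ and $k\le4$ are:
\begin{itemize}
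\item $P_{8,11}$: the path $[5,3,3,3,3,3,3,5]$ and a dashed edge whose ends are joined simply to the fourth and the sixth node;
\item $P_{7,11}$: the path $s_1s_2s_3s_4zba=[5,3,3,3,3,5]$, with simple edges $s_2x_0$, $s_4y_0$, $bc$, edges $x_0r$, $rc$ of label $4$, and dashed edges $x_0c$, $y_0r$;
\item $P_{6,9}$: the path $[5,3,3,3,3,5]$ and a dashed edge whose ends are joined with label $4$ to the second and the sixth node; and its double $P_{6,10}$;
\item $P'_{6,9}$: the face of $P_{8,11}$ given by an edge of label $5$; and its double, which also has nine facets.
\end{itemize}
\end{enumerate}
Every diagram in \textup{(b)} contains $H_4$ or $F_4$. Every diagram in \textup{(c)} contains $H_4$, and only $P'_{6,9}$ has a label $10$.
\end{proposition}

\section{Restrictions}\label{s:restr}

Until \S\ref{s:end} we assume that $k=5$ and $d\in\{7,8\}$, and seek a contradiction.

\subsection{Edges of the polytope}
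Every edge of $P$ has two ends. So for a vertex $V$ and $s\in V$ there is exactly one $x\notin V$ with $(V\sm s)+x$ elliptic. We say that $x$ \emph{serves} $s$ at $V$. Equivalently, every Lann\'er diagram in $V+x$ contains $s$. In particular $x$ is joined to the component of $s$ in $V$.

The graph of $P$ is connected, so a non-empty family of vertices closed under these exchanges contains all vertices. Hence $\Sigma$ does not properly contain the diagram of a compact Coxeter $d$-polytope.

\begin{lemma}\label{tree}
Partition the facets of a simple polytope as $O\sqcup J$, where $O\ne\emptyset$ has a common point. If each vertex lies on at most two facets of $J$, the intersection graph of $J$ is a tree. If each lies on at most one, then $|J|=1$.
\end{lemma}
\begin{proof}
In the dual sphere, $O$ spans a simplex. By Alexander duality the subcomplex spanned by $J$ is acyclic.
\end{proof}

A simple polytope is \emph{flag} if pairwise intersecting facets always have a common point. It is standard that a flag $j$-polytope has at least $2j$ facets, with equality only for the cube.

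\begin{lemma}\label{small}
Let $O$ be elliptic with $|O|\le5$, and let $y,y'\notin O$.
\begin{enumerate}
\item[(a)] $\ip{y_O,y'_O}$ is $0$ or at least $1/12$, and it is not $1/(4\tau)$.
\item[(b)] Suppose $O+y$ is not elliptic. If $\delta_O(y)<0.12$, then $y$ has a label $\ge7$ to $O$, or $O+y$ contains $[5,3,3,3]$. If $\delta_O(y)<0.04$, then $y$ has a label $5$ or $\infty$ to $O$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The non-zero entries of $A$ are at least $1/6$, except for the entries $1/8$, $1/10$, $1/12$ of the two ends of $A_3,A_4,A_5$. So the value $1/(4\tau)<1/6$ needs a single term with $\om\om'=1.236$, $1.545$ or $1.854$. No product of numbers from $1,1.414,1.618,1.732,1.802,1.848,1.879,\dots$ has these values.

(b) We have $\delta_O(y)\ge\delta_{M\sm y}(y)$ for a Lann\'er diagram $M\subset O+y$. Now use Appendix~\ref{app}.
\end{proof}

\subsection{The face of an $H_4$ or $F_4$}\label{ss:face}
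Let $S=s_1s_2s_3s_4$ be $[5,3,3]$ or $[3,4,3]$. Put $F=P(S)$, $N=N(S)$ and $\beta=|N|\le4$. All neighbours of $S$ are bad. The nodes of $S^\perp$, called \emph{walls}, form the diagram of $F$, which has dimension $d-4$ and $d+1-\beta$ facets.

For $x\in N$ put $\delta_x=\delta_S(x)$; then $\delta_x\ge\tau$. The vector $p_x=x-x_S$ has square $-\delta_x$ and non-positive products with all walls, so it represents a point of $F$. If this point is a vertex of $F$ we call $x$ a \emph{corner}. For a vertex $T\subset S^\perp$ of $F$, we say that $x$ serves $(T,i)$ if it serves $s_i$ at $S+T$. This means $|x_T|^2+|x_{S\sm s_i}|^2<1$. Each pair $(T,i)$ is served by exactly one node of $N$. We have
\begin{equation}\label{dist}
\ip{x,y}=\ip{x_S,y_S}-\sqrt{\delta_x\delta_y}\cosh\dist(p_x,p_y),\qquad
\sinh^2\dist(p_x,T)=|x_T|^2/\delta_x .
\end{equation}
Let $N_i$ be the set of $x\in N$ with $(S\sm s_i)+x$ elliptic. Call $x,y\in N_i$ \emph{adjacent} if $(S\sm s_i)+x+y$ is elliptic.

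\begin{lemma}\label{basic}\leavevmode
\begin{enumerate}
\item[(a)] Each $x\in N$ is joined to at least $5-\beta$ walls. If $y$ is one of them, at least $5-\beta$ other walls are joined to $x$ or $y$.
\item[(b)] $N_i$ is connected under adjacency. So is the set of $x\in N_i$ with $(S\sm s_i)+E+x$ elliptic, where $E\subset S^\perp$ defines an edge of $F$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The walls orthogonal to $p_x$ form an elliptic diagram. There are at most $d-4$ of them, and at most $d-5$ are also orthogonal to $y$.

(b) The facets of $P(S\sm s_i)$ are $F$, the walls, which are perpendicular to $F$, and the members of $N_i$, which are disjoint from $F$. Orthogonal projection maps the union of the latter homeomorphically onto $F$.
\end{proof}

\begin{lemma}\label{univ}
Let $d=7$ and $\beta\in\{2,3\}$. Suppose that $z\in N$ and that $T+z$ is elliptic for every vertex $T$ of $F$. Then $\delta_z=2.969$ and $\Sigma$ contains $H_4$.
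\end{lemma}
\begin{proof}
Suppose $F$ is a cube, with dashed edges $y_iy_i'$. Each has an end joined to $z$, say $y_i$. Any three neighbours of $z$ from different pairs form $D_4$ with $z$. Two dashed edges cannot be orthogonal, so we may assume $y_1',y_2'\perp z$. Let $T=y_1+y_2+y_3$, $w_i=-\ip{y_1',y_i}$ and $t=\delta_T(y_1')=\sum w_i^2-1$. The equation $\ip{z,y_1'}=0$ reads
\[
\textstyle\sum w_i=2\sqrt{(\delta_z+3/4)t}>3\sqrt t .
\]
But $\sum w_i\le\min(1+2t,\sqrt{3+3t})$, which is at most $3\sqrt t$ for $t\ge1/4$. So $t<1/4$ and $w_2=w_3=0$. The same applies to $y_2'$, whence $-1/4<\ip{y_1',y_2'}<0$. This is impossible.

So $F$ is a prism or a twice truncated tetrahedron. It has two disjoint triangular facets, and $z$ is joined to one of them, $u$. The three walls meeting $u$ form a Lann\'er diagram $M$. Any two of them span an elliptic diagram with $u$ and $z$, and $\delta_M(z)\ge\tau$ by \eqref{delta}.

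Thus $z$ has one neighbour in $M$, or two orthogonal ones. A neighbour lying on a multiple edge of $M$ is joined to $z$ simply and has labels $\le5$ in $M$. By the values in Appendix~\ref{app}, four cases remain:
\begin{itemize}
\item $M=[7,3]$, and $z$ has label $5$ to the last node;
\item $M=[5,4]$, $z$ is joined to the middle node, and $\delta_M(z)=\tau$;
\item $M=[5,5]$, $z$ is joined to both ends, and $\delta_M(z)=\tau$;
\item $M=[5,4]$, $z$ is joined to both ends, and $\delta_M(z)=3.219$.
\end{itemize}
The first is incompatible with the edge $zu$. In the others $u\perp M$, since otherwise $z$, $u$ and two nodes of $M$ contain a cycle. So $\delta_z=\delta_M(z)-\ip{z,u}^2$, and only the last case survives. There $zu$ is simple, $\delta_z=2.969$, and $u$, $z$ and the edge of label $5$ form $H_4$.
\end{proof}

\section{Diagrams without $H_4$ and $F_4$}\label{s:none}

Suppose that $\Sigma$ contains neither $H_4$ nor $F_4$. By Propositions~\ref{faces} and~\ref{known}, a multiple edge has at most one bad neighbour, and none if $d=8$. Also $\beta(S)\le3$ for $S$ of type $B_3$ or $H_3$, with equality only if $d=7$ and $P(S)$ is a prism over $L_5$. All neighbours of an $H_3$ are bad.

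\begin{lemma}\label{two}
Every $B_3$ or $H_3$ has at most two bad neighbours. Every Lann\'er subdiagram of order $4$ is of type $L_5$.
\end{lemma}
\begin{proof}
There is no $L_1$. Indeed, a neighbour of $L_1$ joined only to $r$ is bad for the edge $cr$. So by \eqref{nbrs} the subdiagram $abc$ would have four bad neighbours.

Let $S$ have bad neighbours $x_1,x_2,x_3$. Let $L=a'b'c'r'\subset S^\perp$ be the $L_5$ of the prism and $u,v$ its bases, with $u\in S^\perp$ joined simply to $L$. By \eqref{delta}, $\delta_L(x_i)\ge0.309>Q_{cc}$. So each $x_i$ is bad for $L\sm r'$ or for $L\sm c'$. Say $x_1,x_2$ are bad for $L\sm r'$. This $B_3$ then has three bad neighbours, so we may assume from the start that $S=abc$ is a $B_3$, with $ab$ of label $4$.

The node $x_3$ is not bad for $L\sm r'$, so it is orthogonal to $a',b'$ and has label $\ge4$ to $r'$. A finite label would give $\wt C_3$, $L_1$, or a multiple edge with two bad neighbours. So $x_3r'$ is dashed. The edge $uv$ is dashed too: otherwise $v$ is a good neighbour of $S$, and we get $\wt C_4$, $H_4$, or a multiple edge with two bad neighbours. Hence at the four vertices $S+(L\sm t)+u$ the nodes $a,b,c$ are served by the $x_i$.

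For $t=r'$ only $x_3$ can serve, and for $t\ne r'$ only $x_1$ and $x_2$ can. Neither $x_1$ nor $x_2$ serves at all three of the latter vertices. For otherwise it would complete $L\sm r'$ to a Lann\'er $4$-cycle, and would form a cycle with $L\sm b'$. So each $x_i$ serves all of $a,b,c$ at some vertex. Then each $S+x_i$ is a Lann\'er $4$-cycle, and each $x_i$ is a good neighbour of $ab$. Now $a+b+x_1$ has bad neighbours $c,x_2,x_3$. The $L_5$ of its prism lies in $L+u+v$, so it is $L$. But $x_1$ is joined to $L$, a contradiction.

Finally, a Lann\'er diagram of order $4$ other than $L_1,L_5$ has two subdiagrams $H_3$ or $B_3$ such that each of its neighbours is bad for one of them. (Take two of type $H_3$ if possible, and otherwise two containing different multiple edges.) By \eqref{nbrs} one of the two has three bad neighbours.
\end{proof}

A Lann\'er subdiagram \emph{splits} if it is disjoint from all others. If $abc$ is Lann\'er and $c$ serves $a$ and $b$ at every vertex containing $ab$, then $abc$ splits. Indeed, the vertices formed by two of $a,b,c$ and a vertex of $P(ab)$ are then closed under exchange.

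\begin{lemma}\label{split}\leavevmode
\begin{enumerate}
\item[(a)] A Lann\'er subdiagram of order $3$ with a label $\ge5$ splits.
\item[(b)] Let $e$ be an edge of label $4$ that meets no dashed edge and lies in a Lann\'er diagram with labels $\le4$. At each vertex $V\supset e$, one node $x$ serves both ends of $e$, and $V+x$ contains a Lann\'er cycle of order $3$ or $4$ through $e$ and $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $e$ be the edge of label $\ge5$ and $c$ the third node. It suffices to show that every Lann\'er diagram meeting $e$ contains $c$. This is clear if $e$ has no good neighbour.

Otherwise let $H=e+g$ be an $H_3$. At a vertex containing $H$, the node $g$ is served by some $x\ne c$. So $N(H)=\{c,x\}$, and as in Lemma~\ref{basic}(a), $x$ has at least three neighbours in $H^\perp$. Hence $x$ is not a good neighbour of $e$, and it has label $\ge4$ to $g$. Label $4$ gives $L_1$, label $5$ gives an $H_3$ with three neighbours, and a larger finite label gives an edge with several bad neighbours. So $gx$ is dashed, and the claim follows.

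(b) By (a), the Lann\'er diagrams meeting $e=ab$ are cycles. As there is no $F_4$, we may assume that $b$ is the only neighbour of $a$ in $V$. If $x$ serves $a$, every Lann\'er diagram in $V+x$ is a cycle through $a$, and hence through $x$ and $b$.
\end{proof}

\begin{lemma}\label{noL5}
There is no $L_5$.
\end{lemma}
\begin{proof}
Let $M=abcr$ be one. Put $e=ab$ and $W=e^\perp$, and let $\gamma\ge2$ be the number of good neighbours of $e$. All other neighbours of $e$ are bad for $e+c$, so $\beta(e)+\gamma\le3$.

The edges from $c$ and $r$ to $W$ are simple. A multiple edge would give $\wt C_3$, $L_1$ or two bad neighbours. A dashed edge $cy$ would force $\beta(e)=0$ and $\gamma=2$, and then Lemma~\ref{split}(b) fails at a vertex containing $e+y$. So the facets of $P(e+c)$ are the nodes of $W$.

We claim that $W$ contains no Lann\'er diagram $M'$ of order $\ge3$. Such an $M'$ is joined to $M$. Suppose $|M'|=3$. A multiple edge of $M'$ has its bad neighbour in $M'$, and having $c$ or $r$ as a good neighbour would give $\wt C_4$ or $H_4$. So only one node $y\in M'$ is joined to $M$, it lies on no multiple edge of $M'$, and it is joined to just one of $c,r$. Then $\delta_{M'\sm y}(y)\ge0.328>0.261=\delta_M(y)$, against \eqref{delta}.

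Suppose $M'=a'b'c'r'$ is an $L_5$, and put $e'=a'b'$. A shortest path from $e$ to $e'$ in $M+M'$ gives some $\wt C_j$, unless $c$ or $r$ is joined to both $a'$ and $b'$. Say $c$ is. Then $d=7$ and $N(e')=\{c,c',r'\}$. Any further edge between $M$ and $M'$ would give some $\wt A_j$. By \eqref{nbrs}, at least two of the four remaining nodes are joined to $M$, and at least three to $M'$. Let $y$ be joined to both. It has a single simple edge to $M'$, at $c'$ or $r'$. If $y$ is bad for $e$, then $\delta_e(y)\ge0.309>\delta_{M'}(y)$. If $y$ is good for $e$ we get $\wt C_5$, and if $y\in W$ we get $\wt A_3$ or $\wt A_4$. This proves the claim.

In $e+c+W$ no Lann\'er diagram meets $e$, and an $L_5$ through $c$ would give $\wt B_4$. So $P(e+c)$ is flag. It has dimension $d-3$ and $d+3-\gamma-\beta(e)$ facets. Hence it is a $4$-cube, $\gamma=2$ and $\beta(e)=0$. By Lemma~\ref{split}(b), $P(e+c)$ and $P(e+r)$ have the same vertices in $W$. No node of $W$ is joined to both $c$ and $r$, so opposite facets of the cube are joined by dashed edges in $\Sigma$. Each of these four edges has an end joined to $c$ or $r$, and four such ends form a vertex $T$. But $e+c+T$ and $e+r+T$ are elliptic, so each of $c,r$ has at most one neighbour in $T$.
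\end{proof}

\begin{proposition}\label{p:none}
$\Sigma$ contains $H_4$ or $F_4$.
\end{proposition}
\begin{proof}
Otherwise, by the three lemmas, all Lann\'er subdiagrams have order $\le3$ and those of order $3$ split. So $P$ is combinatorially a product of $m$ triangles and a flag polytope $G$ of dimension $j=d-2m$ with $j+5-m$ facets. Then $5-m\ge j$, so $m\ge2$. Strict inequality would give $m\ge3$ and $j\le1$, which is absurd for a point or a segment. So $G$ is a cube and $P$ is a product of five simplices. But by Alexandrov \cite[Thm.~B]{A}, a compact Coxeter polytope that is a product of four or more simplices is a cube.
\end{proof}

\section{Diagrams with $F_4$ but without $H_4$}\label{s:F}

Suppose that $\Sigma$ has no $H_4$. Let $S$ be an $F_4$, with the notation of \S\ref{ss:face}, and put $e=s_2s_3$. If $d=8$, no multiple edge has a bad neighbour, by Proposition~\ref{known}(c). If $d=7$, then $e$ has at most one bad neighbour. Indeed, in $P(e)$ the edge $s_1s_4$ has label $4$ and meets no edge of odd label, and no diagram in Proposition~\ref{known}(b) has such an edge. We denote the bad neighbour of $e$, if there is one, by $q$.

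To avoid $\wt B_3$ and $\wt A_2$, a good neighbour of $e$ in $N$ that is joined to $s_2$ has label $\ge4$ to $s_1$, and symmetrically. So the nodes of $N_2\sm q$ are of the following types:
\begin{itemize}
\item $C$: joined simply to $s_1$ and $s_4$ only, with $\delta=1+\sqrt2$;
\item $V$ and $V'$: joined only to $s_1$, respectively $s_4$, with label $5$ and $\delta=\tau$;
\item $U$: joined only to $s_1$, with label $\ge7$;
\item $X$: joined simply to $s_2$, by a multiple edge to $s_1$, and possibly to $s_4$, with $\delta\ge8.24$.
\end{itemize}
Of these, only $C,V,V'$ lie in $N_3$. Also $q\notin N_1\cup N_4$, and $N_1\cap N_4$ consists of the nodes of type $C$. In $N_2$, a node of type $C$ is adjacent to no node of type $C$, $V$ or $V'$.

\begin{lemma}\label{Ftwo}
A node $x\ne q$ serves at most two pairs $(T,2)$, and at most one if it has type $V'$ or $U$. A node of type $C$ serves pairs at no more than two vertices of $F$ altogether. If $\beta=4$, ``two'' can be replaced by ``one'' in both statements.
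\end{lemma}
\begin{proof}
A vertex $T$ in question contains at most one neighbour $y$ of $x$, joined simply, and none for types $V',U$. If $x$ is not a corner, $T$ is therefore an end of an edge of $F$ through $p_x$.

Let $x$ be a corner at $O$, and $T\ne O$. Then $T=(O\sm o)+y$ and $\delta_O(y)=1/(4\delta_x)$. Here $y$ determines $o$. For type $V$, $y$ has no neighbour in $T$, since there is no $H_4$. For types $C$ and $X$, $y$ has a label $\ge7$ to $O$ by Lemma~\ref{small}(b). Two such nodes $y,y'$ would satisfy $\ip{y,y'}=\ip{y_O,y'_O}-1/(4\delta_x)>-1/2$, so they would be orthogonal. This gives $\wt D_4$ for type $C$, and contradicts Lemma~\ref{small}(a) for types $V$ and $X$.

Now let $\beta=4$, so that $L=S^\perp$ is Lann\'er, and let two vertices be served. Then $x$ has one or two neighbours in $L$, joined simply, and $\delta_x=\delta_L(x)$. If $xs_1$ has label $5$, a neighbour must be isolated in the served vertex containing it. So there is just one neighbour, a leaf of $L$, and $\delta_x<0.81$, which is false. For type $X$ with label $4$ we have $d=7$ and $\delta_x=8.243$, which is not among the values of Appendix~\ref{app}. So $x$ has type $C$. As $Q_{tt}<2.04$, it has two neighbours. They span a multiple edge, to avoid $\wt D_4$ and $\wt A_2$. So $d=7$, and $\delta_x=1+\sqrt2$ forces $L=L_5$ with neighbours $a,b$.

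The subdiagram $\{s_1,s_3,s_4,x,a,r\}=E_6$ is an edge of $P$ with one end on $c$. The other end is on a node of $N$ orthogonal to $s_1,s_4,a$ and joined at most simply to $r$. This node can only be $q$. By symmetry $q\perp b$, and $q$ is joined at most simply to $c$. Then $\delta_L(q)\le1.42<\tau$, a contradiction.
\end{proof}

\begin{proposition}\label{p:F}
$\Sigma$ contains $H_4$.
\end{proposition}
\begin{proof}
Suppose not, and suppose first that there is no node $q$. Then $F$ has at most $2\beta$ vertices. For $\beta\le3$ this forces $d=7$ and $\beta=3$, and each node serves two pairs $(T,2)$ and, by symmetry, two pairs $(T,3)$. So all three have type $C$, against Lemma~\ref{basic}(b).

For $\beta=4$ we get $d=7$, and each node serves one pair of each kind. So the types are $C,V,V'$, and $C$ is excluded by Lemma~\ref{basic}(b). The four nodes are then corners at the four vertices of $F$. Adjacent ones are orthogonal and of types $V,V'$, so $\cosh\dist=1.144$ by \eqref{dist}. At most one edge of $F$ has this length, so $N_2$ is disconnected.

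Now suppose $q$ exists, so $d=7$. The other $\beta-1$ nodes serve all pairs $(T,1)$ and $(T,4)$. If $\beta\le3$, then by Lemma~\ref{univ} each kind needs two nodes. Both are then of type $C$, and they reach only four vertices.

If $\beta=4$, three nodes serve eight pairs, and a node of type $C$ serves at most two of them. So some $x$ has $(L\sm t)+x$ elliptic for three nodes $t\in L=S^\perp$. If $L$ is a cycle, $x$ has a single neighbour, with label $\le5$, and $\delta_x<1.4$. If one of the three diagrams $L\sm t$ is $H_3$, then $t$ is the only neighbour and $\delta_x<4Q_{tt}<1.3$. There remains $L=L_1$ with $t=a,b,c$. Here $\delta_x\ge\tau$ requires that $x$ be joined simply either to $a$ and $r$, or to $b$ alone. In the first case $baxr$ is $H_4$. In the second $\delta_x=\tau$, so $x$ has type $V$ or $V'$, and $s_1xbc$ or $s_4xbc$ is $H_4$.
\end{proof}

\section{Diagrams with $H_4$}\label{s:H}

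Let $S$ be an $H_4$, with the notation of \S\ref{ss:face}. Put $e=s_1s_2$, $H=e+s_3$ and $\om_i=\om(x,s_i)$. Call $x\in N$ \emph{heavy} if it is joined to $e$, and \emph{light} otherwise. Heavy nodes have $\delta_x\ge12.708$ and do not lie in $N_4$.

The light nodes of $N_1$ are of four types. Type $Z_m$, for $m=3,4,5$, is joined only to $s_4$, with label $m$. Type $Y$ is joined only to $s_3$, simply. Their values of $\delta$ are
\[
\tau,\qquad 4.236,\qquad 5.854,\qquad 8.472 ,
\]
and every other node of $N$ has $\delta>6.8$. Types $Z_4,Z_5$ serve $(T,1)$ only as corners at $T$, and type $Y$ serves $(T,4)$ only as a corner at $T$. A corner of any of the four types serves all four pairs at its vertex. Two adjacent light nodes of $N_1$ are orthogonal, and of types $(Z_3,Z_3)$ or $(Z_3,Y)$.

\subsection{Light neighbours}

\begin{lemma}\label{ZZ}
Let $z,z'$ be orthogonal nodes of type $Z_3$, and let $D=\{s_2,s_3,s_4,z,z'\}=D_5$. Suppose all facets of $P(D)$ are walls. Then $d=8$. Moreover $S^\perp$ contains an $H_4$ that is orthogonal to one of $z,z'$ and joined to the other by a single simple edge, at its last node.
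\end{lemma}
\begin{proof}
The facets orthogonal to $D$ form an elliptic diagram $O$. Each vertex of $P(D)$ lies on at most one other facet. By Lemma~\ref{tree}, $P(D)$ is a simplex with facets $O+y$, where $y$ is joined simply to $z$, say, and $y\perp z'$. Being orthogonal to $S+z'$, the diagram $O+y$ is elliptic. A Lann\'er diagram $M\subset D+O+y$ therefore contains $O+y$ properly, and it is a tree. Since $D+y=E_6$ stays elliptic when a proper subset of $O$ is added, the edges from $y$ to $O$ are simple.

If $d=7$, then $O$ is an edge of label $5$ and $O+y+z=H_4$. It is orthogonal to $H+z'$, giving an elliptic diagram of order $8$. So $d=8$ and $M=O+y+z$. As $y$ has only one neighbour in $O$, we get $M=[5,3,3,3]$.
\end{proof}

\begin{lemma}\label{light}
Suppose $S$ has no heavy neighbour. Then $N_1$ consists of at least two nodes of type $Z_3$, and Lemma~\ref{ZZ} applies to each adjacent pair. In particular $d=8$.
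\end{lemma}
\begin{proof}
We first show:
\begin{equation}\label{twin}
\text{every Lann\'er diagram containing $s_3$ contains $s_1$.}
\end{equation}
If $M$ is a counterexample, extend $e+(M\sm\{s_2,s_3\})$ to a vertex $V$. Then $s_3\notin V$, so $s_3$, the only neighbour of $e$, serves $s_1$ at $V$. But $(V\sm s_1)+s_3$ contains $M$.

\emph{Step 1: no node has type $Y$.} Let $x$ be one. Put $D=\{s_2,s_3,s_4,x\}=D_4$ and $j=d-4$. The facets of $P(D)$ form the elliptic diagram $O=(S+x)^\perp$ and a set $J$ of nodes joined simply to one of $s_4,x$. Each vertex lies on at most two facets of $J$, so $J$ is a tree in the sense of Lemma~\ref{tree}.

Project to the Euclidean $j$-space orthogonal to $S+x$. A node of $J$ acquires square $1.0295$. The product of two such nodes increases by $0.0295$ if they are joined to the same node of $D$, and by $0.2795$ otherwise. By \eqref{twin}, no $y\in J$ has label $5$ to $O$. So if $O+y$ is not elliptic, Lemma~\ref{small}(b) gives a dashed edge $yo$. Since $|y_O|^2\le1.0295$, the vector $y_O$ is then a multiple of $o$, and $o$ is isolated in $O$.

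If $|O|=j$, this applies to the servers of two nodes of $O$ at the vertex $D+O$. Their product is then $-0.0295$ or $-0.2795$, which is impossible.

If $|O|<j$, take a leaf $y$ of the tree and its neighbour $z$. The facet $y$ of $P(D)$ must be a simplex with facets $O+z$, and $|O|=j-1$. So $D+y+z=E_6$ stays elliptic when a proper subset of $O$ is added, and every Lann\'er diagram $M\subset E_6+O$ contains $O+z$. The edges from $z$ to $O$ are simple, so $O+z$ is elliptic. As $M$ is connected of order $\le5$, the node $z$ is joined to $O$.

For $j=3$, $M$ is a tree, so $O$ is an edge of label $5$. With $z$, its neighbour in $D$, and $s_3$, it violates \eqref{twin}. For $j=4$ we have $y\perp O$, since otherwise $E_6$ with two nodes of $O$ is not elliptic. Then $M$ is $O+z$ with the neighbour of $z$ in $D$, so $O+z=H_4$ with last node $z$, and $|z_O|^2=0.9045$. On the line orthogonal to $S+x+O$, the projections of $y,z$ have squares $1.0295$ and $0.125$ and product $0.2795$. This is impossible.

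\emph{Step 2: $|N_1|\ge2$.} A single node $z$ serving all pairs $(T,1)$ has type $Z_3$, and so serves all pairs $(T,i)$. The resulting vertices are closed under exchange, so $\beta=1$. Thus $z$ is joined to at least four walls. By Lemma~\ref{tree} they form a tree. They are joined to $z$ simply, and two of them are orthogonal if they meet and dashed otherwise. The tree contains a path or a star on four nodes.

For a path, let $v$ be the combination of its nodes with coefficients $\tau,1,1,\tau$. Then $\ip{v,v}<2-4\tau$ and $\ip{v,p_z}=-\tau^2$. For a star, let $v$ be the sum of the leaves. Then $\ip{v,v}<-3$ and $\ip{v,p_z}=-3/2$. Both violate the reverse Cauchy--Schwarz inequality $\ip{v,p_z}^2\ge\tau|\ip{v,v}|$.

By Lemma~\ref{basic}(b), all nodes of $N_1$ now have type $Z_3$. Three of them are never elliptic together with $s_3,s_4$, so Lemma~\ref{ZZ} applies.
\end{proof}

\subsection{Dimension $7$, four neighbours}
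Let $d=7$ and $\beta=4$. Then $L=S^\perp$ is Lann\'er of order $4$, and $\delta_x=\delta_L(x)$ for $x\in N$. By Lemma~\ref{light} some node is heavy. We write $(t,i)$ for $(L\sm t,i)$ and $\om_t$ for $\om(x,t)$. Let $R(x)$ be the set of $t\in L$ with $(L\sm t)+x$ elliptic.

\begin{lemma}\label{six}
There is a node $z\in N$ whose edges to $L$ are as in one of the following cases. It has type $Y$ in case \textup{(ii)} and type $Z_3$ otherwise.
\begin{center}
\begin{tabular}{llll}
\textup{(i)}&$L_3$; simple edges to $c,r$&\textup{(iv)}&$L_2$; a simple edge to $b$\\
\textup{(ii)}&$L_3$; simple edges to $a,b$&\textup{(v)}&$L_1$ or $L_2$; label $4$ to $a$\\
\textup{(iii)}&$L_6$; simple edges to $a,b$&\textup{(vi)}&$L_1$; a simple edge to $b$
\end{tabular}
\end{center}
\end{lemma}
\begin{proof}
Some node $x$ serves $(t,1)$, and also $(t',1)$ or $(t',4)$ with $t'\ne t$. Otherwise each node would serve exactly one pair $(t,1)$ and at most one pair $(t,4)$, while the heavy node serves none of the latter. So $|R(x)|\ge2$, $x$ has no dashed edge to $L$, and $L$ is one of $L_1,\dots,L_6$.

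\emph{Suppose $x$ is heavy.} It serves $(t,1)$ and $(t',1)$. By \eqref{dist}, the length $\ell$ of the edge between these vertices satisfies $\cosh\ell<1+2(1-|x_{S\sm s_1}|^2)/\delta_x$. If $x$ has just a simple edge to $s_2$, this bound is $1.064$. If $\delta_x\ge26.4$, it is below $1.076$. No edge is so short. The only other possibility is that $x$ has just a simple edge to $s_1$. Then $\delta_x=12.708$ and $\cosh\ell<1.16$, so $\{t,t'\}=\{a,b\}$ in $L_1$, $L_2$ or $L_3$.

In $L_1$ and $L_2$, $x$ has at most one neighbour in $L\sm a$. The largest value of $\delta_L(x)$ is below $10.1$, approached for $\om_b=1$ and $\om_a\to2$. In $L_3$, $x$ has at most one neighbour in each of $\{r,a\}$ and $\{b,c\}$, with labels $\le5$. The values of $\delta_L(x)$ are then below $12.4$ or above $14.4$. So $x$ is light.

\emph{Types $Z_4$ and $Z_5$.} Here $x$ is a corner, joined only to $t$, so $Q_{tt}>\delta_x/4>1$. Then $t$ is not a leaf and the label is at most $5$. The only solution of $\om_t^2Q_{tt}=\delta_x$ is label $5$ to $b$ in $L_1$ or $L_2$. But then $R(x)=\{b\}$.

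\emph{Type $Y$.} Here $x$ serves $(t,1)$ and $(t',1)$, so it has at most two neighbours in $L$, joined simply. The value $8.472$ gives case (ii).

\emph{Type $Z_3$.} We solve $\om^TQ\om=\tau$. A single neighbour gives (iv), (v) or (vi). Two neighbours $s,s'$ need $Q_{ss}+Q_{s's'}+2Q_{ss'}\le\tau$. This leaves $cr$ in $L_2$, $L_3$ and $L_5$, $ar$ in $L_4$, and the pairs in $L_6$.

For $cr$, the smallest values are $1.118$, $1.608$, $1.868$ in $L_2$ and $1.414$, $2.045$ in $L_5$, while $L_3$ gives (i). For $ar$ in $L_4$, no pair $(t,1)$ is served. In $L_6$, the set $R(x)$ must consist of the two neighbours. So they are $a,b$, which is (iii), or $c,r$ joined simply, which gives $0.618$.
\end{proof}

\begin{proposition}\label{four}
If $d=7$, every $H_4$ has at most three neighbours.
\end{proposition}
\begin{proof}
We exclude the six cases in turn. Let $x_c$ and $x_r$ be the servers of $(c,4)$ and $(r,4)$. They are light.

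\smallskip
\emph{Case} (i). The node $z$ serves $(c,4)$ and $(r,4)$, and no other pair at these two vertices. In $L_3$, a node with $r\in R(x)$ and no dashed edge to $r$ has $\delta_L(x)<3.5$. It therefore has type $Z_3$ and coincides with $z$. The same holds for $c$. So none of the other three nodes serves at both vertices, and by symmetry a single node $x$ serves $(r,1)$, $(r,2)$ and $(r,3)$.

Then $x$ is a corner, $H+x$ is Lann\'er, and $x$ has simple edges to exactly one of the sets $\{s_1\}$, $\{s_2\}$, $\{s_1,s_3\}$, $\{s_1,s_4\}$. By \eqref{dist}, $\ip{z,x}=\ip{z_S,x_S}-1.5883\sqrt{\delta_x}$, which equals respectively
\begin{equation}\label{vals}
-0.117,\qquad-0.171,\qquad-0.297,\qquad0 .
\end{equation}
So the last set occurs.

The edge $\{s_1,s_2,s_4,z,a,b\}$ of $P$ does not end on $s_3,x,c$ or $r$, so it ends on the two remaining nodes. One of these, $x'$, serves $(c,1)$. It is heavy, since a light server would be a corner and serve $(c,4)$ too. Hence $x'$ is a good neighbour of $e$, orthogonal to $s_4$ and $z$. By \eqref{vals} it is not a corner. So it is joined simply to $r$, and in $S$ only to $s_1$. The points $p_z$ and $p_{x'}$ then lie on one edge of $F$, at distances $0.691$ and $0.264$ from $L\sm c$. Now \eqref{dist} gives $\ip{z,x'}=5.545-4.955>0$, a contradiction.

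\smallskip
\emph{Case} (ii). As case (i) is excluded, the same estimate shows that $x_cc$ and $x_rr$ are dashed. So $N=\{z,x_c,x_r,x\}$ with $x$ heavy. The diagram $H+z=H_4$ has the four neighbours $s_4,a,b,x$. Hence $\{c,r,x_c,x_r\}$ must be Lann\'er, although it has dashed edges.

\smallskip
\emph{Case} (iii). Again $x_cc$ and $x_rr$ are dashed, since otherwise $\delta_L<1.3$. So $N=\{z,x_c,x_r,x\}$ with $x$ heavy. The edge $\{s_2,s_3,s_4,z,a,r\}=A_6$ ends on $c$ and on $x_c$ or $x$. If it ends on $x_c$, then $x_c$ is a corner of type $Z_3$ or $Y$ orthogonal to $z$. By \eqref{dist} this needs $\cosh\dist(p_z,L\sm c)=\tau$ or $1.279$, but the value is $2.54$. So the edge ends on $x$, and by symmetry so does $\{s_2,s_3,s_4,z,b,c\}$. Thus $x$ has at most two neighbours in $L$, with labels $\le4$, and $\delta_x\le2\tau$. This is false.

\smallskip
\emph{Case} (iv). We have $x_c\ne x_r$, since $c,r\in R(x)$ implies $\delta_L(x)<1.2$. If $x_r\perp s_4$, then $x_r$ is a corner of type $Y$ and $\ip{z,x_r}=-1.25$. So $x_r$ is joined to $s_4$ or $z$, and so is $x_c$. Then $abzs_4=H_4$ has the five neighbours $s_3,c,r,x_c,x_r$, which is impossible.

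\smallskip
\emph{Case} (v). Again $x_c\ne x_r$. For $L_1$ the reason is that $c,r\in R(x)$ gives $\delta_L(x)<1.3$, or $3.008$, or $3.972$, or a value between $4.48$ and $5.52$. So $N=\{z,x_c,x_r,x\}$ with $x$ heavy. The edge $\{s_2,s_3,s_4,z,a,r\}=B_5+A_1$ ends on $c$ and on $x$. Hence $x\perp s_3,s_4,z,a$.

Suppose $\om_b\le1$, and let $U=S+a+b$ and $\rho=|x_S|$. Since $\ip{z,x}=0$, the reverse Cauchy--Schwarz inequality gives $\ip{z_U,x_U}^2\ge\delta_U(z)\delta_U(x)$, that is,
\[
(\ip{z_S,x_S}+0.828\,\om_b)^2\ge3.065\,(\rho^2-1+0.724\,\om_b).
\]
Either $\rho^2=13.708$ and $\ip{z_S,x_S}=5.545$, or $\rho\ge4.53$ and $\ip{z_S,x_S}\le1.512\rho$. In both cases the inequality fails for $\om_b=0$ and for $\om_b=1$.

So neither $x$ nor $z$ is elliptic together with $ab$. Apply Lemma~\ref{basic}(b) to $E=ab$ and $i=1$. The two ends of this edge have different servers, so $x_c$ and $x_r$ are adjacent in $N_1$ and orthogonal to $a,b$. One of them, $z'$, has type $Z_3$. Every point of $F$ satisfies $\cosh\dist(p_z,\cdot)\le1.852$, so $\ip{z,z'}>-0.38$ by \eqref{dist}. Hence $z\perp z'$, and $\{s_3,z',s_4,z,a\}=\wt B_4$.

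\smallskip
\emph{Case} (vi). Here $S+L+z$ is the diagram of $P_{7,11}$ without $x_0$ and $y_0$, and it spans the whole space. We use the names $x_0,y_0$ for the two missing vectors. They cannot both be nodes of $\Sigma$.

Let $S'=abzs_4=H_4$. Then $S'^\perp=\{s_1,s_2,r\}\cup X$ with $\emptyset\ne X\subset N$. For $x\in X$ put $\sigma=\ip{z_S,x_S}=5.545\,\om_1+6.854\,\om_2+4.736\,\om_3$. The equations $\ip{z,x}=0$ and $\delta_x=\delta_L(x)$ give $\sigma=\tau\om_c+1.144\,\om_r$ and
\begin{equation}\label{omr}
\tfrac14\om_r^2=1-0.577\om_1^2-0.5\om_2^2-0.809\om_1\om_2+0.107\om_3^2+0.25\om_1\om_3+0.309\om_2\om_3 .
\end{equation}
The right side is at most $1+0.005\sigma^2$, so $\om_c>1.43$. Consider the edge $E=\{s_2,s_3,s_4,z,b,c\}=A_6$, which has one end on $r$. We conclude that no node of $X$ terminates $E$ or serves $(r,1)$.

Let $y$ serve $(r,1)$. We claim that $y=y_0$ or $\ip{y,z}<-1/2$. A corner of type $Z_3$ is $y_0$. Any other corner has $\delta_y\ge4.236$ and $\ip{y,z}\le\tau\sqrt{1+\delta_y}-\tau\sqrt{\tau\delta_y}<-0.53$. If $y$ is not a corner, it is joined simply to $c$, and in $S$ only to $s_1$. Then $\delta_y=\delta_L(y)$ gives $\om_r\ge6.63\,\om_1-2.56$, so $\ip{y,z}=5.545\,\om_1-\tau-1.144\,\om_r<-0.7$. This proves the claim. As $y\notin X$, we have $|X|\le2$.

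Let $X=\{x\}$. Then $S'^\perp$ is Lann\'er, and it is $L_1$ or $L_4$ because $r\perp e$. The node $s_3$ has type $Z_3$ for $S'$, is joined simply to $s_2$, and is orthogonal to $s_1$ and $r$. By the table, $\delta_{S'^\perp}(s_3)=\tau$ forces $s_1s_2xr=[5,3,4]$ and $x\perp s_3$. So $x=x_0$.

The situation is now symmetric in $S$ and $S'$. Let $y'$ be the analogue of $y$ for $S'$. Neither is $y_0$, so $yz$ and $y's_3$ have labels $\ge4$. Since $y\in N_1$, we have $y\ne y'$. All twelve nodes are now accounted for, and $E$ has no second end.

Let $|X|=2$. The second end of $E$ is on $y$, so $y=y_0$. The server $x$ of $(c,1)$ is neither $z$ nor $y_0$, so it lies in $X$. It has $\om_3\le1$, $\om_2\om_3=0$ and $\om_r<2$. The admissible solutions of \eqref{omr} are $x_0$ and
\[
(\om_1,\om_2,\om_3)=(0,\sqrt2,0)\ \text{ or }\ (\tau,0,1),\qquad\om_r=0 ;
\]
the other values of the right side in $[0,1)$ are $0.306$, $0.423$ and $0.780$. As $x\ne x_0$, the diagram $M=e+x$ is $[5,4]$ or $[5,5]$, and $\ip{x,y_0}=-0.118\sigma<-1$.

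So $P(S')$ is a prism over $M$, with bases $r\perp M$ and the other node $v\in X$. The neighbours of $S'$ are $s_3,c,y_0$. At a vertex of this prism containing $x$, only $s_3$ can serve $s_4$. The base $v$ is joined to $M$, so $\delta_M(v)\ge0.279$. Since $s_3\perp r$, we get $-\ip{s_3,v}\ge\sqrt{0.279\,\tau}>1/2$. Thus $s_3v$ has label $\ge4$. In the first solution $\{x,s_2,s_3,v\}$ is then not elliptic, and in the second $\{s_1,x,s_3,v\}$ is not. So at some vertex $s_4$ has no server.
\end{proof}

\subsection{Dimension $7$, fewer neighbours}

\begin{proposition}\label{seven}
$d\ne7$.
\end{proposition}
\begin{proof}
Every $H_4$ has a heavy neighbour, and at most three neighbours in all. No light node $y$ is joined simply to $s_3$. Otherwise $H+y$ would have as neighbours $s_4$, a heavy node and two walls. So the nodes of $N_4$ are joined only to $s_4$. There are at least two of them by Lemma~\ref{univ}, since $\delta=2.969$ does not occur. Thus for every $H_4$,
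\begin{equation}\label{shape}
N=\{z,z',x\},\quad\text{with $x$ heavy and $z,z'$ joined in $S$ only to $s_4$.}
\end{equation}

Suppose $x$ is a good neighbour of $e$. If $x$ has a simple edge to $y\in e^\perp$, then $e+x+y=H_4$. For $y\in\{s_4,z,z'\}$ it has four neighbours: $s_3$, two walls, and another of $s_4,z,z'$. If $y$ is a wall, a second wall joined to $x$ contradicts \eqref{shape}.

So $e+x$ has no good neighbour, and $(e+x)^\perp$ is the diagram of a $4$-polytope. The only possible neighbour of $s_3$ in it is $s_4$. As in Lemma~\ref{basic}(a), it follows that this diagram is a Lann\'er diagram $L$ of order $5$ containing $s_4$. If $L$ is the cycle, $s_4$ is the node outside its $F_4$, to avoid $\wt F_4$ and $\wt B_3$. Then $\delta_L(s_3)=0.104<\delta_{e+x}(s_3)$, against \eqref{delta}. Otherwise $L$ contains an $H_4$. By \eqref{shape} its face is a triangular prism, whose diagram contains $e$. Every multiple edge in such a diagram has a bad neighbour. But the neighbours $s_3,x$ of $e$ are good.

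So $x$ is bad for $e$. By Lemma~\ref{basic}(b), $H+z+z'$ is elliptic. It defines a polygon whose sides are walls. At a vertex $U$ of this polygon only $s_4$ can serve $s_3$, so $U+z+s_4+z'$ is elliptic. In particular $z\perp z'$. Label $4$ on $zs_4$ would give $\wt B_3$. Label $5$ would give the $H_4$ $zs_4s_3s_2$, with neighbours $s_1$, $z'$ and two walls. So $z$, and likewise $z'$, has type $Z_3$.

No wall $y$ has label $5$ to $z$, since $yzs_4s_3$ would have as neighbours $s_2$, $z'$ and two walls, by Lemma~\ref{basic}(a). The same holds for $z'$. With $D$ as in Lemma~\ref{ZZ}, the component of $D$ in $D+U$ is thus a tree with labels $\le4$. So $D+U$ is elliptic for every $U$. Hence $P(D)$ has the same sides as our polygon, and Lemma~\ref{ZZ} gives $d=8$.
\end{proof}

\subsection{Dimension $8$}
Now let $d=8$.

\begin{lemma}\label{e8}
For every $H_4$ we have $\beta(e)=0$ and $\beta(H)\le1$.
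\end{lemma}
\begin{proof}
If $\beta(e)\ge1$, then $P(e)$ is a $6$-polytope with at most ten facets and a label $10$. So it is $P'_{6,9}$. By Proposition~\ref{faces}, $\Sigma$ then contains the diagram of $P_{8,11}$, which is impossible.

If $\beta(H)\ge2$, then $P(H)$ occurs in Proposition~\ref{known}(b). There $s_4$ has only labels $2$ and $\infty$, so it is a base or truncating facet orthogonal to its Lann\'er diagram $L$. The projection of $s_4$ orthogonal to $H$ has length $1/(2\tau)$. So in $P(H)$ a dashed edge $s_4t$ has Gram entry of absolute value $\tau\,\om(s_4,t)$ if $t\in H^\perp$, and at least $9.47$ otherwise.

Computed in the listed diagrams, this absolute value is $\sqrt{1+\delta_L(t)}$. The prisms have a value below $1.15$, and $[5,3,3,3,5]$ has the value $1.19$. For $H_4+z+y$ one of the values $1.02$, $1.28$ occurs. All these are less than $\tau$. For $H_4+z+z'$ one value is $\tau$, and the value to the other truncating facet is $\tau$, $2.24$ or $2.56$. Only $\tau$ has the required form, and then $\Sigma$ again contains the diagram of $P_{8,11}$.
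\end{proof}

\begin{lemma}\label{noheavy}
No $H_4$ has a heavy neighbour.
\end{lemma}
\begin{proof}
Let $x$ be one. By Lemma~\ref{e8}, $N(e)=\{s_3,x\}$, the node $x$ is good for $e$, and all edges from $s_3$ to $W=e^\perp$ are simple. Let $W_3$ and $W_x$ be the sets of neighbours of $s_3$ and $x$ in $W$. For $y\in W_3$, let $Z(y)$ be the set of its neighbours in $W_0=W\sm W_3$. Then $H+y=H_4$ has $|W_3|+|Z(y)|\le4$ neighbours. By Lemma~\ref{basic}(a), $Z(y')\not\subset Z(y)$ for $y'\ne y$. So $|W_3|\le3$.

Suppose $W_3=\{y_1,y_2,y_3\}$. Then $Z(y_i)=\{z_i\}$ with distinct $z_i$, $|W_0|=6$, and each $M_i=W_0\sm z_i$ is Lann\'er with $\delta_{M_i}(z_i)\ge\tau$. Let $C$ consist of the other three nodes of $W_0$. For $t\in C$, only $z_1$ can serve $y_1$ at the vertex $H+y_1+(M_1\sm t)$. So $W_0\sm t$ is elliptic, and the $M_i$ are the only Lann\'er diagrams in $W_0$.

Two $5$-cycles among the $M_i$ would produce a $4$-cycle. So $W_0$ has an edge of label $5$, at the start of an $H_3$ $t_1t_2t_3$. No further node of $W_0$ is joined to $t_1$ or $t_2$. If $t_1=z_i$, then $t_2$ is a leaf of $M_i$ on a simple edge, and $\delta_{M_i}(z_i)\le0.1546\,\tau^2<\tau$. Otherwise $C=t_1t_2t_3$, as the $M_i$ are connected. Then two of the $z_i$ are joined to $t_3$, and the third is joined to $t_3$ or to both of them. Either way $\{t_2,t_3,z_1,z_2,z_3\}$ is not elliptic, a contradiction.

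So $|W_3|\le2$. Also $|W_x|\le2$. This follows by symmetry if $x$ has a simple edge to $W$, and otherwise from $1+|W_x|=\beta(e+x)\le3$. Let $\Lambda=H+x$. By \eqref{nbrs}, $W_3=\{y,y'\}$ is disjoint from $W_x$, and $O=\Lambda^\perp$ has order $5$. Put $\delta=\delta_\Lambda(y)=1/(4\delta_{e+x}(s_3))$. Then
\[
|y_O|^2=|y'_O|^2=1+\delta,\qquad\ip{y_O,y'_O}=\ip{y,y'}+\delta .
\]
Here $\delta<0.063$ if $x$ is joined to $s_3$. Otherwise $\delta=1/(4\tau)$ if $\Lambda=L_2$, and $\delta=(2-\tau)/(4\tau-5)=0.2595$ if $\Lambda=L_3$. As $\ip{y_O,y'_O}\ge0$, we get $y\perp y'$ and $\ip{y_O,y'_O}=\delta$. Lemma~\ref{small}(a) leaves only the last value.

A component of $O$ with a multiple edge has all entries of $A$ above $0.35$. So the components joined to both $y$ and $y'$ have simple edges only. A dashed edge from $y$ or $y'$ to one of them would give a square above $4/3$ or a product above $1/2$. Hence $\delta$ becomes an algebraic integer when multiplied by a power of $30$. This is false, since $2-\tau$ is a unit and $4\tau-5$ has norm $-11$.
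\end{proof}

\begin{proposition}\label{eight}
$d\ne8$.
\end{proposition}
\begin{proof}
By Lemmas~\ref{noheavy} and~\ref{light} there are orthogonal nodes $z,z'$ of type $Z_3$, and a subdiagram $S'=H_4$ orthogonal to $S+z'$ for which $z$ has type $Z_3$. The Lann\'er diagram $S+z'$ of order $5$ must be all of $S'^\perp$. Apply Lemma~\ref{light} to $S'$. It gives a node $z''\perp z$ of type $Z_3$ for $S'$, such that $S$, the only $H_4$ in $S'^\perp$, is orthogonal to $z$ or $z''$. So $z''\perp S$, and $S+S'+z+z'+z''$ is the diagram of $P_{8,11}$. This is impossible.
\end{proof}

\section{The classification theorem}\label{s:end}

\begin{proof}[Proof of Theorem~\ref{main}]
Propositions~\ref{p:none}, \ref{p:F}, \ref{seven} and~\ref{eight} exclude $d=7,8$. Let $d\ge9$ be minimal such that some $P$ has $d+5$ facets. As $d+5<2d$, the polytope is not flag, so $\Sigma$ has a multiple edge. The face of any multiple edge has dimension at least $7$ and $k\le5$, so it is $P_{7,11}$ or $P_{8,11}$. Hence $\Sigma$ contains $H_4$. The face of the multiple edge of this $H_4$ has a label $10$, and neither polytope has one.

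For $d=2$ take a right-angled heptagon. For $d=3,4,5$ take the simplex $[7,3,7]$, $[5,3,5,3]$ or $[5,3,3,3,5]$, and truncate its two ultra-ideal vertices by their polar hyperplanes $u,v$. For $d=6$ take $P_{6,9}$, with dashed edge $uv$. Each of these polytopes has $d+3$ facets. Of these, $d-1$ are orthogonal to both $u$ and $v$, one is orthogonal only to $u$, and one only to $v$. All dihedral angles at the disjoint facets $u,v$ are $\pi/2$ or $\pi/4$. The union of the polytope with its mirror images in $u$ and in $v$ is therefore a Coxeter polytope, with $(d-1)+2+2+2=d+5$ facets.
\end{proof}

Corollary~\ref{cor} follows from Proposition~\ref{known}(c), together with the fact that the double of $P_{7,11}$ along $r$ has $13$ facets.

\section{Assumptions}\label{s:ass}

Besides the general theory in \cite{V85}, the proof uses three external inputs.
\begin{enumerate}
\item The results of Borcherds and Allcock in Proposition~\ref{faces}.
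\item The classifications in Proposition~\ref{known}, some of which are computer assisted. Mcleod's theorem is needed only to exclude $d\ge8$. The lists for $k=4$ in dimensions $4$ and $5$ are not used.
\item Alexandrov's theorem on products of simplices.
\end{enumerate}
Decimals stand for explicit algebraic numbers, rounded. We do not enumerate the polytopes with $d+5$ facets in dimensions $4$, $5$ and $6$, and we do not determine the dimensions in which $k=6$ occurs.

\appendix
\section{Numerical data}\label{app}

\subsection*{Elliptic diagrams}
For $H_4$ and $F_4$ the matrices $A$ are
\[
\begin{pmatrix}13.708&16.635&11.090&5.545\\16.635&20.562&13.708&6.854\\11.090&13.708&9.472&4.736\\5.545&6.854&4.736&2.618\end{pmatrix},\qquad
\frac12\begin{pmatrix}2&3&2\sqrt2&\sqrt2\\3&6&4\sqrt2&2\sqrt2\\2\sqrt2&4\sqrt2&6&3\\\sqrt2&2\sqrt2&3&2\end{pmatrix}.
\]
A bad neighbour of $B_2$, $B_3$ or $H_3$ has $\delta\ge0.309$. A good neighbour $x$ of $H=H_3$ has $|x_H|^2=0.9045$.

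\subsection*{Lann\'er diagrams of order $3$}
Each arises by increasing labels in $[7,3]$, in $[5,4]$, or in the cycle with labels $4,3,3$. For these three, the values $\delta_{M\sm t}(t)$ at the successive nodes are
\[
(0.082,\ 0.062,\ 0.328),\qquad(0.309,\ 0.1545,\ 0.447),\qquad(0.471,\ 0.471,\ 0.707).
\]
For $[5,5]$ they are $(0.894,0.309,0.894)$. At the last node of $[8,3]$ the value is $0.707$.

\subsection*{Order $4$}
The diagrams $L_1=[5,3,4]$ and $L_4=[5,3,5]$ are paths $abcr$. In $L_2$ the edge $ab$ has label $5$, and $bc$, $br$ are simple. The diagram $L_3=[3,5,3]$ is the path $rabc$. The diagrams $L_5$ and $L_6$ are cycles $abcr$ whose only multiple edge $ab$ has label $4$ and $5$ respectively. The entries of $Q$ are as follows.
\begin{center}\footnotesize
\begin{tabular}{lcccccccccc}
\toprule
&$aa$&$bb$&$cc$&$rr$&$ab$&$ac$&$ar$&$bc$&$br$&$cr$\\
\midrule
$L_1$&.8090&1.6180&1.1180&.3090&1.3090&1.3090&.9256&1.6180&1.1441&.7906\\
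$L_2$&.8090&1.6180&.1545&.1545&1.3090&.6545&.6545&.8090&.8090&.4045\\
$L_3$&2.0379&2.0379&.2595&.2595&2.1982&1.0991&1.0189&1.0189&1.0991&.5496\\
$L_4$&.1827&.6612&.6612&.1827&.5349&.7741&.6263&.9569&.7741&.5349\\
$L_5$&.5224&.5224&.2612&.2612&.6847&.6306&.5765&.5765&.6306&.4459\\
$L_6$&.3284&.3284&.0627&.0627&.4806&.4299&.3791&.3791&.4299&.2463\\
\bottomrule
\end{tabular}
\end{center}
The other three diagrams are cycles with two multiple edges. For them $Q_{tt}<0.143$ and $Q_{st}<0.405$, and every $L\sm t$ is $B_3$ or $H_3$. So a node that is elliptic with two of the $L\sm t$ has $\delta_L<1.1$.

A node joined simply to $s$ and $t$ alone has $\delta_L=Q_{ss}+Q_{tt}+2Q_{st}$. This is $8.472$ for $ab$ in $L_3$, and below $6$ otherwise. Among multiple edges it equals $1+\sqrt2$ only for $ab$ in $L_5$.

The distance $\ell$ between the vertices $L\sm s$ and $L\sm t$ satisfies $\cosh\ell=Q_{st}/\sqrt{Q_{ss}Q_{tt}}$. This exceeds $1.2$, except for $ab$ in $L_1$ and $L_2$, where it is $1.144$, and for $ab$ in $L_3$, where it is $1.079$.

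\subsection*{Order $5$}
For $[5,3,3,3]$ the diagonal of $Q$ is $(5.295,8.472,4.390,1.618,0.1545)$. For the other four diagrams $Q_{tt}\le\tau$. At the two ends $s,t$ of the fork of the branched diagram, $Q_{tt}=0.0295$ and $Q_{st}=0.2795$. At the node of the cycle outside its $F_4$, $Q_{tt}=0.104$.

\end{document}
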